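\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\m}{\mathbf{m}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\title{Betti numbers of monomial ideals via complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Faridi asked whether a nonzero multigraded Betti number of a monomial ideal in homological degree $p+q$ forces nonzero Betti numbers in degrees $p$ and $q$ at two complements in the lcm lattice. We prove that it does for the edge ideal of every graph. For an arbitrary squarefree monomial ideal we prove it up to the exchange of one variable, which strengthens the subadditivity theorem for syzygies. We also obtain exact complements when $p\leq 2$, for pure and Scarf resolutions, and for Betti numbers given by well ordered facet covers.
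\end{abstract}

\section{Introduction}

A small example shows what the problem is. Let
$$I=(x_1x_2,\ x_2x_3,\ x_3x_4,\ x_1x_4,\ x_5x_6)$$
be the edge ideal of a square together with a disjoint edge, and let $\m=x_1\cdots x_6$. Then $b_{4,\m}(S/I)=1$. Erey and Faridi \cite{EF}, extending work of Kimura \cite{K} on graphs, showed that a well ordered cover of $\m$ by $i$ generators forces $b_{i,\m}(S/I)\neq 0$, and that for simplicial forests every nonzero Betti number arises in this way. The Betti number in our example does not, since every minimal cover of $\m$ has only three generators.

One can still cover $\m$ by multidegrees of lower syzygies. Both $x_1x_2x_5x_6$ and $x_3x_4x_5x_6$ support a second Betti number, and their $\lcm$ is $\m$. This cover is wasteful, as its members share the generator $x_5x_6$. A better one consists of
$$\bu=x_1x_2x_3 \quad\text{and}\quad \bv=x_3x_4x_5x_6 .$$
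These also support second Betti numbers, and they satisfy $\lcm(\bu,\bv)=\m$ and $\gcd(\bu,\bv)\notin I$. In other words, they are complements in the lcm lattice below $\m$. Faridi asked if such a choice is always possible.

\begin{question}[{\cite[Question~1.1]{F}}]\label{q:main}
Let $I$ be a squarefree monomial ideal with $b_{p+q,\m}(S/I)\neq 0$, where $p,q\geq 1$. Are there monomials $\bu,\bv$ such that
$$b_{p,\bu}(S/I)\neq 0,\quad b_{q,\bv}(S/I)\neq 0,\quad \lcm(\bu,\bv)=\m,\quad \gcd(\bu,\bv)\notin I\ ?$$
\end{question}

The question was motivated by the subadditivity inequality $t_{p+q}\leq t_p+t_q$ for the maximal shifts in a minimal free resolution \cite{ACI,HS}. Adiprasito, Bj\"orner, Hakavuori, Margaritis and Welker \cite{ABHMW} have since proved that inequality for monomial ideals, by finding $\bu,\bv$ with the first three properties. Their theorem puts no condition on $\gcd(\bu,\bv)$.

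Over an arbitrary field we prove the following.

\begin{itemize}
\item Question~\ref{q:main} has a positive answer for the edge ideal of every graph and all $p,q$ (Theorem~\ref{t:graphs}).

\item For every squarefree monomial ideal there are $\bu,\bv$ with the first three properties such that $\gcd(\bu,\bv)$ lies outside $I$ after at most one of its variables is exchanged for a new one (Theorem~\ref{t:exchange}). In particular
$$\deg\m\ \leq\ \deg\bu+\deg\bv\ \leq\ \deg\m+\dim S/I,$$
as a positive answer would imply. We also bound $b_{p+q,\m}$ by a sum of products $b_{p,\bu}b_{q,\bv}$ (Theorem~\ref{t:inequality}).

\item For generators of any degree the answer is positive if $\min(p,q)\leq 2$, if $\m$ has a well ordered facet cover of cardinality $p+q$, or if the minimal resolution is pure or Scarf (Theorems~\ref{t:small}, \ref{t:woc} and~\ref{t:monotone}).
\end{itemize}

We do not settle Question~\ref{q:main} for all monomial ideals. Remark~\ref{r:open} explains what is missing.

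A positive answer was known for facet ideals of simplicial forests \cite{F}. Faridi and Shahada \cite{FS1} proved it when $p+q=\deg\m-d+1$, where $d$ is the least degree of a generator, and for some special complexes. For edge ideals their condition on $p+q$ describes the linear strand. In \cite{FS2} they obtained partial results for well ordered covers. Our main tool is Herzog's product of monomial resolutions \cite{H}. The idea of representing a homology class by products of elements of a minimal resolution appears in \cite{ABHMW}, in the language of shuffle products. Our proofs do not use the results of that paper. They rest on a sequence of small resolutions inside Herzog's product, along which a class is carried from one factor to the other, one variable at a time.

Sections~\ref{s:background} and~\ref{s:covers} concern arbitrary squarefree ideals, and graphs are treated in Section~\ref{s:graphs}.

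\section{Background}\label{s:background}

\subsection{Facet ideals and complements}

Let $\Bbbk$ be a field, $S=\Bbbk[x_1,\ldots,x_n]$ and $V=\{x_1,\ldots,x_n\}$. We identify a subset of $V$ with the product of its elements. Throughout, $I\neq S$ is a squarefree monomial ideal and $p,q$ are positive integers. A \textbf{generator} of $I$ means a minimal monomial generator. Thus $U\in I$ if and only if the set $U$ contains a generator, and $\dim S/I$ is the largest cardinality of a set $U\notin I$. The generators are the facets of a simplicial complex, of which $I$ is the \textbf{facet ideal}. When they are the edges of a graph $G$, we write $I=I(G)$ and call it the \textbf{edge ideal}.

We abbreviate $b_{i,U}(S/I)$ to $b_{i,U}$. Two sets $A,B\subseteq V$ are \textbf{complements} if $A\cup B=V$ and $A\cap B\notin I$. A pair $(A,B)$ has \textbf{type} $(p,q)$ if $b_{p,A}\neq 0$ and $b_{q,B}\neq 0$.

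The Betti numbers in multidegrees contained in $U$ do not change when $I$ is replaced by the ideal of $\Bbbk[U]$ generated by the generators contained in $U$. So we state our theorems for the multidegree $V$, and they then apply to every multidegree. Polarization preserves the lcm lattice and the Betti numbers at its elements \cite{GPW}, so statements about complements pass to monomial ideals that are not squarefree.

\subsection{Free resolutions}

We work with multigraded free complexes after setting all variables equal to $1$, as with the frames of Peeva and Velasco \cite{PV}.

A \textbf{labeled complex} is a finite dimensional chain complex $C$ over $\Bbbk$ with a chosen basis, in which each basis element $f$ has a label $\ell(f)\subseteq V$ and $\partial f$ involves only basis elements with labels contained in $\ell(f)$. The \textbf{terms} of a chain are the basis elements occurring in it. For $U\subseteq V$ let $C(U)$ be the subcomplex spanned by the basis elements with label contained in $U$. The \textbf{layer} of $C$ at $U$ is
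$$C\langle U\rangle=C(U)\Big/\sum_{U'\subsetneq U}C(U').$$
Its basis consists of the basis elements with label $U$. We write $\overline{C}=C\langle V\rangle$. A linear map $C\to D$ is \textbf{labeled} if it sends $C(U)$ into $D(U)$ for all $U$.

An \textbf{$I$-complex} is a labeled complex in nonnegative degrees such that $C_0$ has a single basis element $1$, with $\ell(1)=\emptyset$, and all other labels lie in $I$. It is a \textbf{resolution} of $S/I$ if $C(U)$ is exact for every $U\in I$. Homogenizing such a complex gives a multigraded free resolution in the usual sense, and
$$H_i(C\langle U\rangle)\cong\Tor_i^S(S/I,\Bbbk)_U.$$
The Taylor, Lyubeznik and minimal resolutions are all of this form.

The letter $F$ always denotes the minimal resolution of $S/I$. It has $b_{i,U}$ basis elements of degree $i$ and label $U$. If $f$ is a basis element of positive degree, then $\partial f\neq 0$, and the labels of the terms of $\partial f$ are proper subsets of $\ell(f)$. We scale the basis so that $\partial f=1$ in degree one.

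A \textbf{comparison map} is a labeled chain map of $I$-complexes sending $1$ to $1$. In this language the comparison theorem and the basic property of minimal resolutions read as follows.

\begin{lemma}\label{l:comparison}
Let $C$ be an $I$-complex and let $D$ be a resolution of $S/I$.
\begin{itemize}
\item[$(1)$] There is a comparison map $C\to D$, and any two are homotopic through a labeled homotopy. In particular, a comparison map between resolutions induces an isomorphism on the homology of each layer.
\item[$(2)$] Every comparison map $D\to F$ has a right inverse which is a comparison map.
\end{itemize}
\end{lemma}

For a cycle $z$ of $\overline C$, its \textbf{class} $[z]\in \overline F=\Tor^S(S/I,\Bbbk)_V$ is its image under any comparison map $C\to F$. Comparison maps preserve classes. If $C$ is a resolution, then $z\mapsto[z]$ induces an isomorphism from $H(\overline C)$ to $\overline F$.

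\begin{lemma}\label{l:exact}
Let $B\subseteq Z\subseteq V$ with $B\in I$. The quotient complex of $F(Z)$ with basis $\{f\mid \ell(f)\cup B=Z\}$ is exact.
\end{lemma}

\begin{proof}
Let $C$ be the complex $F$ with the new labels $\ell(f)\cup B$. Then $C(U)=F(U)$ if $B\subseteq U$, and $C(U)=0$ otherwise. So every $C(U)$ is exact. Since $C(U)$ has a filtration whose quotients are the layers $C\langle U'\rangle$ with $U'\subseteq U$, induction on $|U|$ shows that every layer is exact. The complex in the statement is $C\langle Z\rangle$.
\end{proof}

\subsubsection{The product of two resolutions}

For labeled complexes $C$ and $D$, Herzog's product $C*D$ \cite{H} is the complex $C\otimes_\Bbbk D$ with labels $\ell(f\otimes g)=\ell(f)\cup\ell(g)$. We have
$$(C*D)(U)=C(U)\otimes D(U),$$
and this complex is exact as soon as one of its factors is. Hence the product of a resolution of $S/I$ with any $I$-complex is a resolution of $S/I$.

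Most of our computations take place in the double complex
$$E=\overline{F*F},$$
whose basis consists of the $f\otimes g$ with $\ell(f)\cup\ell(g)=V$. Such an element has \textbf{bidegree} $(\deg f,\deg g)$. The differential is $\partial=\partial'+\partial''$, where $\partial'$ lowers the first degree and $\partial''$ the second. For a chain $h$, let $h^{p}$ be its component of first degree $p$, and let $h^{<p}$ and $h^{\leq p}$ be the corresponding partial sums. Comparing first degrees gives
\begin{equation}\label{e:truncate}
\partial(h^{\leq p})=(\partial h)^{<p}+\partial''(h^{p}).
\end{equation}

\begin{lemma}\label{l:proper}
Let $Z\subseteq V$, and let $\zeta$ be a cycle of $\overline{F(Z)*F}\subseteq E$ concentrated in one bidegree. If $f\otimes g$ is a term of $\zeta$ and $\ell(g)\cap Z\in I$, then $\ell(f)\neq Z$.
\end{lemma}

\begin{proof}
Put $B=\ell(g)\cap Z$. Since $Z\cup\ell(g)=V$, a basis element $f'$ of $F(Z)$ satisfies $\ell(f')\cup\ell(g)=V$ if and only if $\ell(f')\cup B=Z$. As $\zeta$ lies in one bidegree, $\partial'\zeta=0$. So the coefficient of $g$ in $\zeta$ is a cycle, and hence a boundary, in the complex of Lemma~\ref{l:exact}. By minimality of $F$, no term of such a boundary has label $Z$.
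\end{proof}

\section{Resolutions via ordered covers}\label{s:covers}

Fix any ordering $x_1,\ldots,x_n$ of the variables, and put $V_k=\{x_1,\ldots,x_k\}$ and $V_0=\emptyset$.

\begin{definition}[Ordered cover]
A pair $(A,B)$ of subsets of $V$ is an \textbf{ordered cover} if $A\cup B=V$ and, for some $1\leq k\leq n$,
$$A\subseteq V_k\quad\text{and}\quad B\cap V_{k-1}\notin I.$$
\end{definition}

In this situation every generator contained in $A\cap B$ contains $x_k$.

\begin{example}
For the ideal in the introduction, $(x_1x_2x_3,\ x_3x_4x_5x_6)$ is an ordered cover with $k=3$, and $(x_1x_2x_5x_6,\ x_3x_4x_5x_6)$ is not an ordered cover. The second pair becomes one for the ordering $x_1,x_2,x_5,x_6,x_3,x_4$. So the members of an ordered cover need not be complements.
\end{example}

For $Z\subseteq V$, let $F[Z]$ be the subcomplex of $F$ spanned by the basis elements $g$ with $\ell(g)\cap Z\notin I$. The case $Z'=Z$ of the next lemma is a chain level counterpart of the complementation theorems of Baclawski \cite{Bac} and of Bj\"orner and Walker \cite{BW}.

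\begin{lemma}\label{l:resolution}
If $Z'\subseteq Z\subseteq V$, then $F(Z)*F[Z']$ is a resolution of $S/I$.
\end{lemma}

\begin{proof}
Let $U\in I$. We must show that $F(U\cap Z)\otimes F[Z'](U)$ is exact. If $U\cap Z\in I$, the first factor is exact. Otherwise $U\cap Z'\notin I$, so the second factor equals $F(U)$ and is exact.
\end{proof}

Consider the subcomplexes
$$R_k=\overline{F(V_k)*F[V_k]}\qquad\text{and}\qquad T_k=\overline{F(V_k)*F[V_{k-1}]}$$
of $E$. They fit into a sequence
$$R_0\subseteq T_1\supseteq R_1\subseteq T_2\supseteq\cdots\subseteq T_n\supseteq R_n,$$
which begins with $R_0=1\otimes\overline F$ and ends with $R_n=\overline F\otimes 1$. The labels of a basis element of $T_k$ form an ordered cover. The labels of a basis element of $R_k$ are, in addition, complements.

Let $\xi\in\Tor_{p+q}^S(S/I,\Bbbk)_V$. By Lemma~\ref{l:resolution} there are cycles $z_k\in R_k$ of degree $p+q$ and chains $h_k\in T_k$ of degree $p+q+1$ with
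\begin{equation}\label{e:sweep}
[z_k]=\xi\qquad\text{and}\qquad \partial h_k=z_k-z_{k-1}.
\end{equation}
Since $z_0$ has bidegree $(0,p+q)$ and $z_n$ has bidegree $(p+q,0)$,
\begin{equation}\label{e:ends}
z_0^{<p}=z_0\qquad\text{and}\qquad z_n^{<p}=0.
\end{equation}

\begin{theorem}[Betti numbers from ordered covers]\label{t:inequality}
For every squarefree monomial ideal and every ordering of the variables,
$$b_{p+q,V}\ \leq\ \sum_{(A,B)} b_{p,A}\,b_{q,B},$$
where the sum runs over the ordered covers.
\end{theorem}

\begin{proof}
Given $\xi$, let $h=h_1+\cdots+h_n$, so that $\partial h=z_n-z_0$. By \eqref{e:truncate} and \eqref{e:ends},
$$\partial''(h^p)=z_0+\partial(h^{\leq p}).$$
Thus $\partial''(h^p)$ is a cycle of class $\xi$. It lies in the part of $T_1+\cdots+T_n$ of bidegree $(p,q)$, a space whose dimension is at most the sum in the statement. The cycles in this space therefore map onto $\Tor_{p+q}^S(S/I,\Bbbk)_V$.
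\end{proof}

Summing over all multidegrees and polarizing, we get $b_{p+q}\leq b_pb_q$ for the total Betti numbers of $S/I$, for every monomial ideal $I$. We also recover the inequality $t_{p+q}\leq t_p+t_q$ of \cite{ABHMW}.

When there are no complements of type $(p,q)$, the cycle just constructed breaks into one cycle for each variable.

\begin{proposition}\label{p:step}
Suppose that $b_{p+q,V}\neq 0$ and that no ordered cover of type $(p,q)$ consists of complements. Then the following hold.
\begin{itemize}
\item[$(1)$] If $f\otimes g$ is a basis element of $T_k$ of bidegree $(p,q)$, then $\ell(f)\cap\ell(g)$ contains a generator which contains $x_k$.
\item[$(2)$] For some $k$ there is a cycle $\zeta\in T_k$ of bidegree $(p,q)$ with $[\zeta]\neq 0$.
\end{itemize}
\end{proposition}

\begin{proof}
$(1)$ The pair $(\ell(f),\ell(g))$ is an ordered cover of type $(p,q)$, so by assumption $\ell(f)\cap\ell(g)$ contains a generator. This generator is contained in $V_k$ but not in $V_{k-1}$.

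$(2)$ Take $\xi\neq0$ and choose $z_k$ and $h_k$ as in \eqref{e:sweep}. By assumption $R_k$ vanishes in bidegree $(p,q)$, so $z_k^p=0$. Equation~\eqref{e:truncate}, applied to $z_k$, now shows that $z_k^{<p}$ is a cycle. Put $\zeta_k=\partial''(h_k^p)\in T_k$. Applying \eqref{e:truncate} to $h_k$ gives
$$\zeta_k=z_{k-1}^{<p}-z_k^{<p}+\partial(h_k^{\leq p}).$$
Hence each $\zeta_k$ is a cycle of bidegree $(p,q)$. By \eqref{e:ends} we have $\sum_k[\zeta_k]=\xi$, so some $[\zeta_k]$ is nonzero.
\end{proof}

\begin{theorem}[Complements up to one exchange]\label{t:exchange}
Let $I$ be a squarefree monomial ideal with $b_{p+q,V}\neq0$. There is an ordered cover $(A,B)$ of type $(p,q)$ such that either $A\cap B\notin I$, or
$$\big((A\cap B)\setminus\{x\}\big)\cup\{y\}\notin I$$
for some $x\in A\cap B$ and $y\in B\setminus A$.
\end{theorem}

\begin{proof}
We may assume that the hypothesis of Proposition~\ref{p:step} holds. Take $k$ and $\zeta$ as in that proposition and a term $f\otimes g$ of $\zeta$. Let $A=\ell(f)$ and $B=\ell(g)$. Then $x_k\in A\cap B$ and $B\cap V_k\in I$. Lemma~\ref{l:proper} with $Z=V_k$ gives $A\neq V_k$, so there is $y\in V_{k-1}\setminus A$. Since $A\cup B=V$ we have $y\in B$. With $x=x_k$, the set in the statement is contained in $B\cap V_{k-1}$, which is not in $I$.
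\end{proof}

\begin{corollary}[Two-sided subadditivity]\label{c:degrees}
Let $I$ be a squarefree monomial ideal with $b_{p+q,j}(S/I)\neq 0$. Then there are $j_1,j_2$ such that $b_{p,j_1}(S/I)\neq0$, $b_{q,j_2}(S/I)\neq 0$ and
$$j\ \leq\ j_1+j_2\ \leq\ j+\dim S/I.$$
\end{corollary}

\begin{proof}
Apply Theorem~\ref{t:exchange} in a multidegree of cardinality $j$. We have $|A|+|B|=j+|A\cap B|$, and in either case some set of cardinality $|A\cap B|$ lies outside $I$.
\end{proof}

Both bounds are sharp. The lower one is attained by a complete intersection generated in one degree. If $I$ is generated by all squarefree monomials of degree $d+1\leq n$, then $\dim S/I=d$ and the $i$th syzygies of $S/I$ have degree $i+d$ for $i\geq1$. So the upper bound is attained.

\subsection{Three cases with exact complements}

\begin{theorem}[Small homological degree]\label{t:small}
If $b_{p+q,V}\neq0$ and $\min(p,q)\leq 2$, then there are complements of type $(p,q)$.
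\end{theorem}

\begin{proof}
By symmetry let $p\leq2$, and assume that there are no such complements. Choose $A$ minimal under inclusion with $b_{p,A}\neq0$. Then $F(A)$ vanishes in degrees above $p$, since labels strictly decrease along the differential. By Lemma~\ref{l:resolution}, the complex $R=\overline{F(A)*F[A]}$ has a cycle $z$ of degree $p+q$ with nonzero class. The labels of each term of $z$ are complements, so no term has first degree $p$. No basis element of $F[A]$ has label $V$, because $A\in I$. Hence $R$ vanishes in first degree $0$. For $p=1$ this is a contradiction.

Let $p=2$. Then each term $f\otimes g$ of $z$ has bidegree $(1,q+1)$, and
\begin{equation}\label{e:facets}
\ell(f)\cup\ell(g')\neq V\quad\text{for every term } g' \text{ of }\partial g,
\end{equation}
since otherwise $A$ and $\ell(g')$ would be complements of type $(2,q)$. So each term of $z$ is a cycle. Fix one with $[f\otimes g]\neq0$.

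Among the basis elements $f_1\in F_1$ with $\ell(f_1)\subseteq\ell(g)$, choose one for which $W=\ell(f)\cup\ell(f_1)$ is minimal. Since $F(W)$ is exact, $f-f_1=\partial t$ for some $t\in F(W)_2$. In $E$ we have $f_1\otimes g=0$, and therefore
$$\partial(t\otimes g)=f\otimes g+t\otimes\partial g.$$
As $f\otimes g$ is not a boundary, $t\otimes\partial g\neq0$ in $E$. Let $t'\otimes g'$ be one of its terms. By assumption $\ell(t')\cap\ell(g')$ contains a generator $M$. Then $M\subseteq\ell(g)$ and $\ell(f)\cup M\subseteq W$, so $\ell(f)\cup M=W$ by the choice of $W$. It follows that
$$\ell(f)\cup\ell(g')\ \supseteq\ W\cup\ell(g')\ \supseteq\ \ell(t')\cup\ell(g')=V,$$
which contradicts \eqref{e:facets}.
\end{proof}

In particular, Question~\ref{q:main} has a positive answer whenever $p+q\leq5$.

A sequence $M_1,\ldots,M_i$ of generators is a \textbf{well ordered facet cover} \cite{EF} if it is a minimal cover of $V$ and each other generator $M$ satisfies $M_j\subseteq M\cup M_{j+1}\cup\cdots\cup M_i$ for some $j<i$. Faridi and Shahada \cite{FS2} showed that cutting such a sequence in two gives complements, and that the second part supports a Betti number in the expected degree. The next theorem finds Betti numbers on both sides, for any partition.

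\begin{theorem}[Complements from well ordered facet covers]\label{t:woc}
Let $\sigma$ be the set of generators in a well ordered facet cover. Write $\sigma=\sigma_1\sqcup\sigma_2$ with $|\sigma_1|=p$ and $|\sigma_2|=q$, and let $U_j$ be the union of the members of $\sigma_j$. Then there are complements $A\subseteq U_1$ and $B\subseteq U_2$ of type $(p,q)$.
\end{theorem}

\begin{proof}
Let $\mathbf T$ be the Taylor resolution, that is, the exterior algebra on symbols $e_M$ indexed by the generators, with $\partial e_M=1$. Since $\sigma$ is a minimal cover, $e_\sigma$ is a cycle of $\overline{\mathbf T}$. By \cite[Theorem~3.3]{EF}, the set $\sigma$ is a facet of a Lyubeznik complex of $I$. So $e_\sigma$ is not a term of any boundary in the corresponding Lyubeznik resolution, which is a subcomplex of $\mathbf T$. Hence $[e_\sigma]\neq0$. This is the argument of Barile \cite{Bar}.

The element $e_{\sigma_1}\otimes e_{\sigma_2}$ is a cycle of $\overline{\mathbf T*\mathbf T}$, and the wedge product sends it to $\pm e_\sigma$, so its class is nonzero. If $\gamma\colon \mathbf T\to F$ is a comparison map, it follows that $\gamma(e_{\sigma_1})\otimes\gamma(e_{\sigma_2})\neq0$ in $E$. Any term gives $A\subseteq U_1$ and $B\subseteq U_2$ of type $(p,q)$ with $A\cup B=V$.

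Suppose that a generator $M$ is contained in $U_1\cap U_2$. Deleting one member of $\sigma$ leaves $\sigma_1$ or $\sigma_2$ intact, so the union of the remaining members contains $M$ and is not $V$. Thus $e_M\wedge\partial e_\sigma$ vanishes in $\overline{\mathbf T}$, and there $e_\sigma=\partial(e_M\wedge e_\sigma)$. This is impossible, so $A\cap B\notin I$.
\end{proof}

Call $I$ \textbf{monotone} if $r<s$ whenever $A\subsetneq B\subsetneq V$, $b_{r,A}\neq0$ and $b_{s,B}\neq0$. This is a variant of the homological monotonicity of Francisco, Mermin and Schweig \cite{FMS}. Ideals with a pure resolution are monotone. So are ideals resolved by their Scarf complex, which include the polarizations of generic monomial ideals \cite{BPS}.

\begin{theorem}[Monotone ideals]\label{t:monotone}
If $I$ is monotone and $b_{p+q,V}\neq0$, then there are complements of type $(p,q)$.
\end{theorem}

\begin{proof}
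Assume that there are none. Let $F^\circ$ be the subcomplex of $F$ spanned by the basis elements whose label is not $V$. For a labeled complex $C$, write $C_{\supseteq W}$ for its quotient by the basis elements whose label does not contain $W$.

Fix $A\subsetneq V$ with $b_{p,A}\neq0$, and let $W=V\setminus A$. By monotonicity, all basis elements of $F(A)_p$ have label $A$, and hence $F(A)$ vanishes in degrees above $p$. The complex $Q=F[A]_{\supseteq W}$ is spanned by the basis elements whose labels are complements of $A$. So $Q_q=0$, and $Q=Q_{<q}\oplus Q_{>q}$ as a complex. By Lemmas~\ref{l:comparison} and~\ref{l:resolution}, the identity of $F$ factors through $F(A)*F[A]$. Passing to quotients, we get labeled chain maps
$$F_{\supseteq W}\xrightarrow{\ \rho\ }\big(F(A)*Q_{<q}\big)\oplus\big(F(A)*Q_{>q}\big)\xrightarrow{\ \mu\ }F_{\supseteq W}$$
with $\mu\rho=\mathrm{id}$. Define a labeled chain map $\theta_A\colon F^\circ\to F_{\supseteq W}$ by applying in turn the quotient map, $\rho$, the projection onto the first summand, and $\mu$. It has three properties.
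\begin{itemize}
\item[(a)] In degree $q$ it is the quotient map, because the second summand vanishes in that degree.
\item[(b)] In degree $p+q-1$ it is zero. Indeed, there the first summand is $F(A)_p\otimes Q_{q-1}$, all of whose labels equal $V$.
\item[(c)] It sends a basis element with label $B$ to a combination of basis elements with label $B$. Indeed, by monotonicity no basis element of the same degree has a smaller label.
\end{itemize}

Let $e\in F_{p+q}$ be a basis element with label $V$. Define $D\subseteq F$ to be the intersection of the kernels of all the $\theta_A$ in degrees below $p+q$, to be $\Bbbk e$ in degree $p+q$, and to be zero above. By (b) it is a subcomplex, and it contains $1$ because each $W$ is nonempty. By (c), after a change of basis among elements of equal degree and label, $D$ is spanned by basis elements of $F$. So $D$ is an $I$-complex and $F*D$ is a resolution.

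The cycles $e\otimes1$ and $1\otimes e$ of $\overline{F*D}$ have the same class, so $e\otimes 1-1\otimes e=\partial h$ for some $h\in\overline{F*D}$ of degree $p+q+1$. By \eqref{e:truncate}, the chain $\partial''(h^p)$ is a cycle of bidegree $(p,q)$ with class $[e]\neq0$. Let $f\otimes g$ be one of its terms and put $A=\ell(f)$. Lemma~\ref{l:proper} with $Z=V$ gives $A\neq V$. Since $\ell(g)\supseteq V\setminus A$, property (a) gives $\theta_A(g)\neq0$. This contradicts $g\in D$.
\end{proof}

\section{Complements for edge ideals of graphs}\label{s:graphs}

We now show that the cycle of Proposition~\ref{p:step} cannot exist for an edge ideal. For this we need a basis of $F$ adapted to one variable.

Let $w$ be a variable with $w\notin I$, and let $J=I:w$. Then $U\in J$ if and only if $U\cup\{w\}\in I$. Let $F'$ be the complex $F$ with the labels $\ell(f)\setminus\{w\}$. Since $F'(U)=F(U\cup\{w\})$, it is a resolution of $S/J$, in general not a minimal one. We keep the notation $\ell$ for the original labels of $F$. Let $P$ be the minimal resolution of $S/J$, and fix a comparison map $\pi\colon F'\to P$.

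\begin{lemma}\label{l:basis}
The basis of $F$ can be changed, without changing the labels or the subcomplexes $F(U)$, so that the following holds: if $w\in\ell(f)$, then every term of $\pi(f)$ has label exactly $\ell(f)\setminus\{w\}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:comparison}, applied to $J$, there is a comparison map $\iota\colon P\to F'$ with $\pi\iota=\mathrm{id}$. Let $f$ be a basis element with $w\in\ell(f)$. Write $\pi(f)=c+c'$, where the terms of $c$ have label $\ell(f)\setminus\{w\}$ and those of $c'$ have smaller labels. Then $\tilde f=f-\iota(c')$ satisfies $\pi(\tilde f)=c$.

Each term $f_1$ of $\iota(c')$ satisfies $\ell(f_1)\setminus\{w\}\subsetneq\ell(f)\setminus\{w\}$. As $w\in\ell(f)$, this implies $\ell(f_1)\subsetneq\ell(f)$. So replacing all such $f$ by $\tilde f$ is a unitriangular change of basis which preserves every $F(U)$.
\end{proof}

\begin{theorem}[Complements for edge ideals]\label{t:graphs}
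Let $G$ be a finite simple graph on $V$ with $b_{p+q,V}(S/I(G))\neq0$. Then there are $A,B\subseteq V$ such that
\begin{itemize}
\item[$(1)$] $b_{p,A}(S/I(G))\neq0$ and $b_{q,B}(S/I(G))\neq0$;
\item[$(2)$] $A\cup B=V$, and $A\cap B$ is an independent set of $G$.
\end{itemize}
Moreover, for any given ordering of the vertices, $(A,B)$ can be chosen to be an ordered cover.
\end{theorem}

\begin{proof}
Let $I=I(G)$, and assume that no ordered cover of type $(p,q)$ consists of complements. Proposition~\ref{p:step} gives $k$ and a cycle $\zeta\in T_k$ of bidegree $(p,q)$ which is not a boundary in $E$. We will show that it is a boundary.

Let $w=x_k$, let $N$ be the set of its neighbors, and let $G_0$ be the subgraph induced on $V\setminus(N\cup\{w\})$. Then
$$J=I:w=(N)+I(G_0).$$
Let $K$ be the Koszul complex on $N$. This is the exterior algebra on symbols $e_u$, $u\in N$, with $\partial e_u=1$, and its basis element $e_M$ has label $M$ for $M\subseteq N$. Let $L$ be the minimal resolution of $S/I(G_0)$. The two summands of $J$ involve disjoint sets of variables, so we may take $P=K*L$.

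Change the basis of $F$ as in Lemma~\ref{l:basis}. The complexes $E$ and $T_k$, with their bigradings, are determined by the subcomplexes $F(U)$, so they do not change. Expand $\zeta$ in the new basis:
\begin{equation}\label{e:zeta}
\zeta=\sum\lambda_{f,g}\,f\otimes g .
\end{equation}
Part $(1)$ of Proposition~\ref{p:step} depends only on labels, so it holds in the new basis. Thus, for every term in \eqref{e:zeta},
\begin{equation}\label{e:shared}
\{w,u\}\subseteq\ell(f)\cap\ell(g)\quad\text{for some }u\in N.
\end{equation}

Consider the layer
$$E'=(F'*F')\langle V\setminus\{w\}\rangle .$$
Its basis consists of the $f\otimes g$ with $\ell(f)\cup\ell(g)\supseteq V\setminus\{w\}$, and $E$ is a quotient complex of $E'$. Let $\zeta'\in E'$ be given by the sum in \eqref{e:zeta}. The differential changes only one factor of $f\otimes g$ at a time, and by \eqref{e:shared} the label of the other factor contains $w$. Hence every term of $\partial\zeta'$ has label $V$ in $F*F$. Since $\partial\zeta=0$ in $E$, it follows that $\zeta'$ is a cycle of $E'$.

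The complex $K*L*L$ is a resolution of $S/J$, because for $U\in J$ either $K(U)$ or $L(U)$ is exact. The differential of $K$ is a derivation, so
$$\nu\big((e\otimes l)\otimes(e'\otimes l')\big)=(-1)^{\deg l\,\deg e'}\,(e\wedge e')\otimes l\otimes l'$$
defines a comparison map $\nu\colon P*P\to K*L*L$. Therefore
$$\psi=\nu\circ(\pi\otimes\pi)\colon F'*F'\longrightarrow K*L*L$$
is a comparison map between resolutions of $S/J$.

Let $f\otimes g$ be a term in \eqref{e:zeta}. The labels of $L$ avoid $N$, so by Lemma~\ref{l:basis}
$$\pi(f)\in e_{\ell(f)\cap N}\otimes L\qquad\text{and}\qquad\pi(g)\in e_{\ell(g)\cap N}\otimes L.$$
By \eqref{e:shared} the two exterior monomials have a common factor $e_u$, and so $\psi(f\otimes g)=0$. Thus $\psi(\zeta')=0$. By Lemma~\ref{l:comparison}, the map $\psi$ induces an isomorphism on the homology of the layers at $V\setminus\{w\}$. Hence $\zeta'$ is a boundary in $E'$, and its image $\zeta$ is a boundary in $E$. This contradiction proves the theorem.
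\end{proof}

By restriction and polarization we obtain the following.

\begin{corollary}[Quadratic monomial ideals]
Let $I$ be any monomial ideal generated in degree two, and suppose that $b_{p+q,\m}(S/I)\neq0$. Then there are monomials $\bu,\bv$ with $b_{p,\bu}(S/I)\neq0$, $b_{q,\bv}(S/I)\neq0$, $\lcm(\bu,\bv)=\m$ and $\gcd(\bu,\bv)\notin I$.
\end{corollary}

Faridi and Shahada \cite{FS1} restated Question~\ref{q:main} as a problem about breaking up the homology of a simplicial complex. The Stanley--Reisner ideal of a flag complex $\Delta$ is an edge ideal, and Hochster's formula gives $b_{i,U}=\dim_\Bbbk\widetilde H_{|U|-i-1}(\Delta|_U;\Bbbk)$, where $\Delta|_U$ is the induced subcomplex. So Theorem~\ref{t:graphs} solves their problem for flag complexes.

\begin{corollary}[Breaking up the homology of a flag complex]
Let $\Delta$ be a flag complex on $V$ with $\widetilde H_{n-p-q-1}(\Delta;\Bbbk)\neq0$. Then $V=A\cup B$, where $A\cap B$ is a face of $\Delta$ and
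$$\widetilde H_{|A|-p-1}(\Delta|_A;\Bbbk)\neq0,\qquad \widetilde H_{|B|-q-1}(\Delta|_B;\Bbbk)\neq0.$$
\end{corollary}

\begin{remark}\label{r:open}
Proposition~\ref{p:step}, Lemma~\ref{l:basis} and the lifting of $\zeta$ to $E'$ hold for generators of any degree. We used degree two only to know that the generators containing $w$ become variables in $I:w$, so that the minimal resolution of $S/(I:w)$ has a Koszul factor. We have no substitute for this in higher degree. Question~\ref{q:main} therefore remains open in general when $p,q\geq3$ and some generator has degree at least three.
\end{remark}

\end{document}
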